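\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{\C\PP}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\zcal}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Nodal genus of random equivariant spherical harmonics]{An elementary computation of the nodal genus of random equivariant spherical harmonics on $\Ss^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jung and Zelditch on the connectedness and expected genus of the nodal surface of a random equivariant spherical harmonic on $\Ss^3$, and we correct the constants in their formula. Dividing the harmonic by an independent copy produces a random self-map of the $2$-sphere, whose law is invariant under rotations of both source and target. Sard's theorem and a change of variables then take the place of the Bertini theorem and the Kac--Rice formula.
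\end{abstract}

\maketitle

\section{Introduction and statements of the results}

In \cite{JZ19}, Jung and Zelditch studied the nodal topology of random spherical harmonics on $\Ss^3$ that transform by a character along the Hopf circles. Their motivation came from unrestricted random harmonics of degree $N$. These have on the order of $N^3$ nodal components by Nazarov--Sodin \cite{NS16}, yet simulations of three-dimensional random waves by Barnett, Konrad and Jin are dominated by a single component. Sarnak suggested that its expected genus grows like $N^3$; see the account in \cite{JZ19}. In the equivariant ensemble the corresponding question has an exact answer, and the aim of this note is to reach it by elementary means.

Let $\hcal_N^m$ be the space of complex spherical harmonics of degree $N$ on $\Ss^3\subset\C^2$ satisfying
\begin{equation}\label{EQUI}
\psi(e^{i\theta}x)=e^{im\theta}\psi(x).
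\end{equation}
It is nonzero exactly when $|m|\le N$ and $N-m$ is even, which we assume throughout. Let $\gamma_N^m$ be the standard complex Gaussian measure for its $L^2$ inner product. We write $\zcal_u$ for the zero set of a function $u$ and $g$ for the genus. Put
\[
D=\frac{N^2-m^2}{2}+N,\qquad \eta=\frac{m}{2D}.
\]
This is the parameter $\eta$ of \cite{JZ19}, and $|\eta|\le 1/2$ because $D\ge N\ge |m|$.

\begin{theorem}\label{MAIN}
Let $m\ne0$, and let $\psi\in\hcal_N^m$ have law $\gamma_N^m$.
\begin{itemize}
\item[(i)] Almost surely, each of $\zcal_{\Re\psi}$ and $\zcal_{\Im\psi}$ is a smooth connected closed orientable surface.
\item[(ii)] Their expected genus is
\begin{equation}\label{GENUS}
\E\, g(\zcal_{\Re\psi})=\E\, g(\zcal_{\Im\psi})=\frac{1+4\eta^2}{2}\,|m|\left(\frac{N^2-m^2}{2}+N\right)-2|m|+1.
\end{equation}
\end{itemize}
\end{theorem}

The constants in \eqref{GENUS} differ from those of \cite[Theorem 1.1(ii)]{JZ19},\footnote{All references to \cite{JZ19} are to the arXiv text, which we have not compared with the journal version.} where the expected genus is given as
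\begin{equation}\label{PRINTED}
\frac{1+\eta^2}{8\pi}\,|m|D-|m|+1.
\end{equation}
\emph{Formula \eqref{PRINTED} is false as printed.} For $N=m=1$ the function $\Re\psi$ is linear, so its nodal set is a great sphere, of genus $0$, whereas \eqref{PRINTED} equals $5/(32\pi)$. For $N=m=2$ the value of \eqref{PRINTED} is negative. Theorem \ref{MAIN} is the corrected statement, for the same range of $(N,m)$. The order of growth found in \cite{JZ19} is unaffected: if $|m|/N\to c\in(0,1)$, then \eqref{GENUS} is asymptotic to $c(1-c^2)N^3/4$.

Like Jung and Zelditch, we separate the topology from the probability. By \eqref{EQUI}, the zero set of the complex function $\psi$ is a union of Hopf circles $\{e^{i\theta}x\}$. Let $k(\psi)$ be their number.

\begin{lemma}\label{TOPLEM}
Let $\psi:\Ss^3\to\C$ be smooth, satisfy \eqref{EQUI} with $m\neq0$, and have $0$ as a regular value. Then $\zcal_{\Re\psi}$ is a smooth connected closed orientable surface of genus $|m|(k(\psi)-2)+1$.
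\end{lemma}

\begin{lemma}\label{COUNTLEM}
Let $\psi$ be as in Theorem \ref{MAIN}. Then $0$ is almost surely a regular value of $\psi$, and
\[
\E\, k(\psi)=\frac{D^2+m^2}{2D}=\frac{1+4\eta^2}{2}\,D.
\]
\end{lemma}

For example, when $m=N$ the harmonic is a holomorphic binary form of degree $N$. Then $k=N$ almost surely, in agreement with Lemma \ref{COUNTLEM}, and the genus is $(N-1)^2$.

The simplification lies in the proof of Lemma \ref{COUNTLEM}. If $\phi$ is an independent copy of $\psi$, the factor $e^{im\theta}$ cancels in $\psi/\phi$, leaving a map from the Riemann sphere to itself. By symmetry, the value $0$ of this map behaves like a uniformly chosen value. Hence it is almost surely regular, and its mean number of preimages is the mean absolute Jacobian at any one point. The two variances that determine this Jacobian follow directly from the harmonicity of $\psi$. The argument needs no Kac--Rice formula, jet-spanning criterion, line bundle or explicit covariance kernel.

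\section{Background and notations}

We first compare the argument with earlier ones, and then fix notation. Nothing in Section \ref{REVIEW} is used in the proofs.

\subsection{Review of earlier results}\label{REVIEW}
The proof in \cite{JZ19} imports connectedness from \cite{JZ18} and obtains regularity from a Bertini theorem. It counts zeros by the Kac--Rice formula for sections of a line bundle, after computing a covariance matrix from Chebyshev polynomials.

The description of the nodal set as a cover of a punctured sphere is due to Jung and Zelditch \cite{JZ18,JZ19}, who credit Welschinger for the Euler characteristic calculation. Connectedness on more general bundles is proved in \cite[Proposition 6.4]{JZ22} and \cite{CJLS}. Section \ref{TOPSECT} is a self-contained version of this covering argument, and we claim no novelty for its method. The cover has $2|m|$ sheets, rather than the $|m|$ used in \cite{JZ19}. This is one source of the error in \eqref{PRINTED}; the other is the value of $\E\,k$ in \cite[Lemma 1.3]{JZ19}.

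The correct constants can already be extracted from work on spin random fields. Lerario, Marinucci, Rossi and Stecconi \cite[Theorem 2]{LMRS} find the expected number of zeros of an isotropic Gaussian spin section. In degree $\ell=N/2$ and spin $s=m/2$, their formula is that of Lemma \ref{COUNTLEM}. Pistolato and Stecconi \cite[Theorems 1.2 and 1.3]{PS} find the expected Euler characteristic of the excursion sets of a real spin field on $SO(3)$, using the Adler--Taylor formula and the curvature of the metric induced by the field. For even $m$, their result at level $0$ lifts to $\Ss^3$ and gives \eqref{GENUS} once connectedness is known. Thus our contribution is the proof rather than the value of the constants.

Quotients of independent Gaussian \emph{holomorphic} functions, and their rotation invariance, appear in the work of Lerario--Lundberg \cite{LL} and Kabluchko--Wigman \cite{KW} on random lemniscates. Averaging the area formula is a standard first step towards the Kac--Rice formula \cite{AW}, after which one has to pass from almost every level to a prescribed level. Here symmetry makes that passage immediate, in the spirit of the integral geometry of Edelman--Kostlan \cite{EK}. The eigenvalues in Section \ref{GAUSSSECT} are those of the Kohn Laplacian and its conjugate, which go back to Folland \cite{F72}.

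\subsection{Hopf fibration and harmonic polynomials}
Let $\pi:\Ss^3\to\CP^1$ be the Hopf map $(z_1,z_2)\mapsto[z_1:z_2]$. We identify $\CP^1$ with $\C\cup\{\infty\}$ by $w=z_2/z_1$, and give it the round metric of total area $1$. Its area element is a constant multiple of $(1+|w|^2)^{-2}$ times Lebesgue measure, and $U(2)$ acts on it transitively by isometries.

The elements of $\hcal_N^m$ are the restrictions of the harmonic polynomials on $\C^2$ that are homogeneous of degree $p$ in $z$ and of degree $q$ in $\bar z$, where
\[
p+q=N,\qquad p-q=m.
\]
One example is $z_1^p\bar z_2^q$. We use the same letter for a harmonic and for its polynomial. Set
\begin{equation}\label{AB}
a=p(q+1),\qquad b=q(p+1),\qquad\text{so that}\qquad a+b=D,\quad a-b=m.
\end{equation}

If $0$ is a regular value of a smooth function $\psi$ on $\Ss^3$ satisfying \eqref{EQUI}, then $\zcal_\psi$ is a compact $1$-manifold made up of Hopf circles. In particular $k(\psi)$ is finite.

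\subsection{Two facts from calculus}
Let $\Phi:M\to M'$ be a smooth map of Riemannian surfaces, and let $J_\Phi=|\det d\Phi|$. Sard's theorem \cite{Mi} says that the critical values of $\Phi$ form a set of measure zero. The area formula \cite[\S3.2]{Fe}, which is the change of variables formula with multiplicities, says that
\begin{equation}\label{AREA}
\int_{M'}\#\Phi^{-1}(c)\,dc=\int_M J_\Phi(y)\,dy.
\end{equation}

\section{Topology of the nodal set: Proof of Lemma \ref{TOPLEM}}\label{TOPSECT}

Write $u=\Re\psi$, and $\zcal_\psi=\pi^{-1}(F)$, where $F\subset\CP^1$ has $k=k(\psi)$ points. The set $F$ is nonempty. Otherwise $\psi$ would map $\Ss^3$ into $\C\setminus\{0\}$, while taking a Hopf circle, which is contractible in $\Ss^3$, to a loop of winding number $m\ne0$.

\emph{Smoothness.} At a point of $\zcal_u$ where $\psi=0$, we have $du\ne0$ because $d\psi$ is onto. At any other point of $\zcal_u$, we have $\partial_\theta u=-m\Im\psi\ne0$. So $\zcal_u$ is a regular level set in $\Ss^3$, and hence a smooth closed orientable surface.

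\emph{The covering.} Over a small disc in $\CP^1\setminus F$, choose a smooth section $\sigma$ of $\pi$ and write $\psi\circ\sigma=re^{i\tau}$, with $r>0$ and $\tau$ smooth. Then
\[
u(e^{i\theta}\sigma(y))=r(y)\cos(m\theta+\tau(y)),
\]
so the part of $\zcal_u$ over the disc consists of $2|m|$ disjoint graphs. Therefore
\begin{equation}\label{COVER}
\pi:\zcal_u\setminus\pi^{-1}(F)\longrightarrow\CP^1\setminus F
\end{equation}
is a covering with $2|m|$ sheets.

\emph{Connectedness.} Fix $y_0\in F$, and let $C$ be any component of $\zcal_u$. Being a surface, $C$ is not contained in $\pi^{-1}(F)$, so it contains a component of the covering \eqref{COVER}. Since the base is connected, $\pi(C)\supset\CP^1\setminus F$. Since $C$ is compact, $\pi(C)=\CP^1$. Thus every component meets the one circle $\pi^{-1}(y_0)\subset\zcal_u$, and so there is only one component.

\emph{Genus.} Removing finitely many disjoint smooth circles from a closed orientable surface does not change its Euler characteristic, because annuli have Euler characteristic $0$. Hence \eqref{COVER} gives $2-2g=2|m|(2-k)$, that is, $g=|m|(k-2)+1$. \qed

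\section{First derivatives of a Gaussian equivariant harmonic}\label{GAUSSSECT}

A harmonic with law $\gamma_N^m$ is a sum $\psi=\sum_j c_je_j$, where $(e_j)$ is an orthonormal basis of $\hcal_N^m$ and the $c_j$ are independent standard complex Gaussians. The group $U(2)$ acts unitarily on $\hcal_N^m$ by composition, so it preserves this law. In particular $\E|\psi(x)|^2$ is a positive constant on $\Ss^3$. We rescale so that this constant is $1$, which changes no zero set.

Write $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$, and let
\[
L=\bar z_1\partial_2-\bar z_2\partial_1,\qquad \bar L=z_1\bar\partial_2-z_2\bar\partial_1 .
\]
These vector fields annihilate $|z|^2$, so they are tangent to $\Ss^3$. For $x=(z_1,z_2)\in\Ss^3$, the vector $x^\perp=(-\bar z_2,\bar z_1)$ completes $x$ to a unitary basis, and Taylor's formula reads
\begin{equation}\label{TAYLOR}
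\psi(x+wx^\perp)=\psi(x)+w\,L\psi(x)+\bar w\,\bar L\psi(x)+O(|w|^2).
\end{equation}

\begin{lemma}\label{JET}
For each $x\in\Ss^3$, the variables $\psi(x)$, $L\psi(x)$, $\bar L\psi(x)$ are independent centered complex Gaussians, with variances $1$, $a$, $b$ respectively.
\end{lemma}

Variance $0$ is allowed, and occurs when $|m|=N$.

\begin{proof}
Compose $\psi$ with the unitary map that fixes $x$ and multiplies $x^\perp$ by $e^{it}$. This preserves the law of $\psi$, and by \eqref{TAYLOR} it multiplies the three variables by $1$, $e^{it}$, $e^{-it}$. So the Hermitian covariance of any two of them vanishes. As they are complex linear forms in the $c_j$, they are independent complex Gaussians.

In particular $\E[L\psi\cdot\bar\psi]=0$ identically on $\Ss^3$. Applying $\bar L$ to this identity gives
\[
\E|L\psi|^2=-\E[\bar LL\psi\cdot\bar\psi].
\]
With $R=z_1\partial_1+z_2\partial_2$, expanding the product gives
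\[
\bar LL=|z|^2(\partial_1\bar\partial_1+\partial_2\bar\partial_2)-R\bar R-R.
\]
The first term annihilates the harmonic polynomial $\psi$, while $R\psi=p\psi$ and $\bar R\psi=q\psi$. Hence $\bar LL\psi=-a\psi$ and $\E|L\psi|^2=a$. Replacing $\psi$ by $\bar\psi$ interchanges $p$ and $q$, so $\E|\bar L\psi|^2=\E|L\bar\psi|^2=b$.
\end{proof}

\section{The random quotient: Proof of Lemma \ref{COUNTLEM}}

\subsection{Symmetries}\label{SYM}
Let $\phi$ be an independent copy of $\psi$, and let $B=\pi(\zcal_\phi\cap\zcal_\psi)$, a closed set. By \eqref{EQUI}, the formula
\[
\Phi(\pi(x))=[\phi(x):\psi(x)]=\psi(x)/\phi(x)
\]
defines a smooth map $\Phi:\CP^1\setminus B\to\CP^1$.

The law of $\Phi$ is invariant under $U(2)$ acting on the source, because $\gamma_N^m$ is. It is also invariant under $U(2)$ acting on the target, because $(\phi,\psi)=\sum_j v_je_j$, where the $v_j$ are independent standard Gaussian vectors in $\C^2$.\footnote{The events and counting functions below are semialgebraic in $(\phi,\psi,c)$, hence measurable.}

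\subsection{Almost sure regularity}
By invariance in the target, the probability that $c$ is a critical value of $\Phi$ does not depend on $c\in\CP^1$. Its integral over $c$ vanishes by the theorems of Sard and Fubini. Hence $0$ is almost surely a regular value of $\Phi$.

Now fix a $\psi$ that has a zero $x\in\Ss^3$ at which $d\psi_x:T_x\Ss^3\to\C$ is not onto. For almost every $\phi$ we have $\phi(x)\ne0$, and then $d(\Phi\circ\pi)_x=d\psi_x/\phi(x)$ is not onto. Since $\pi$ is a submersion, $0$ is then a critical value of $\Phi$. By Fubini and the previous paragraph, such $\psi$ form a null set. This proves the first assertion of Lemma \ref{COUNTLEM}.

Every other $\psi$ vanishes on only finitely many Hopf circles. On each of them $|\phi|$ is constant and almost surely nonzero. So, almost surely,
\[
B=\emptyset\qquad\text{and}\qquad k(\psi)=\#\Phi^{-1}(0).
\]

\subsection{The expected number of zeros}
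Using in turn invariance in the target, the area formula \eqref{AREA}, and invariance in the source, we obtain
\begin{equation}\label{KEY}
\E\,k(\psi)=\E\int_{\CP^1}\#\Phi^{-1}(c)\,dc=\E\int_{\CP^1}J_\Phi(y)\,dy=\E\,J_\Phi(0).
\end{equation}
The integrands are nonnegative, so expectation and integration may be interchanged.

By homogeneity, $\Phi(w)=\psi(1,w)/\phi(1,w)$. In what follows, $\phi$, $\psi$ and their derivatives are evaluated at $x=(1,0)$, and $S=|\phi|^2+|\psi|^2$. Almost surely $\phi\neq0$, and \eqref{TAYLOR} and the quotient rule give
\[
J_\Phi(0)=\frac{\bigl|\,|\partial_w\Phi(0)|^2-|\partial_{\bar w}\Phi(0)|^2\bigr|}{(1+|\Phi(0)|^2)^2}
=\frac{\bigl|\,|\phi L\psi-\psi L\phi|^2-|\phi\bar L\psi-\psi\bar L\phi|^2\bigr|}{S^2}.
\]
Condition on the values of $\phi$ and $\psi$ at $x$. By Lemma \ref{JET}, the variables $\phi L\psi-\psi L\phi$ and $\phi\bar L\psi-\psi\bar L\phi$ are then independent centered complex Gaussians of variances $aS$ and $bS$. The squared modulus of a standard complex Gaussian is exponential with mean $1$. Therefore
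\[
\E\,J_\Phi(0)=\E[S^{-1}]\;\E|aX-bY|,
\]
where $X$ and $Y$ are independent exponential variables of mean $1$.

The variable $S$ is itself a sum of two such variables. It has density $se^{-s}$ on $(0,\infty)$, so $\E[S^{-1}]=1$. Next, $\min(aX,bY)$ has mean $ab/(a+b)$. This is clear if $ab=0$, and otherwise follows from $\PP(\min(aX,bY)>t)=e^{-t/a-t/b}$. Since $|aX-bY|=aX+bY-2\min(aX,bY)$, we conclude from \eqref{KEY} and \eqref{AB} that
\[
\E\,k(\psi)=a+b-\frac{2ab}{a+b}=\frac{(a+b)^2+(a-b)^2}{2(a+b)}=\frac{D^2+m^2}{2D}.
\]
This completes the proof of Lemma \ref{COUNTLEM}. \qed

\section{Completion of the proof of Theorem \ref{MAIN}}

By Lemma \ref{COUNTLEM}, almost every $\psi$ satisfies the hypotheses of Lemma \ref{TOPLEM}. So does $-i\psi$, which has the same zeros as $\psi$ and has real part $\Im\psi$. This proves (i), and shows that both surfaces have genus $|m|(k(\psi)-2)+1$. Taking expectations and substituting $\E\,k(\psi)=(1+4\eta^2)D/2$ gives (ii). \qed

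\end{document}
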